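# Finite-memory strategies beyond Δ⁰₂

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouyer, Le Roux and Thomasset proved that finite memory suffices to win an infinite game if the action sets are finite, the winning set is in Δ⁰₂, and its residuals are well-quasi-ordered. We weaken all three hypotheses at once. The action sets may be arbitrary. The winning set and its complement need only be countable unions of intersections of a closed set with an ω-regular set. The well-quasi-order is needed only locally; for finite action sets, this means along each single play. This settles two problems that they left for future work.

## 1. Introduction

### Setting

Let A and B be nonempty sets, C = A×B, and W ⊆ C^ω. In each round, Player 1 chooses a ∈ A and Player 2 simultaneously chooses b ∈ B. Elements of C\* are *histories* and elements of C^ω are *plays*. A strategy of Player 1 is a map C\* → A. It is *winning* if every play consistent with it lies in W.

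An *automaton* 𝒜 has a finite state set Q, an initial state, and an arbitrary transition map Q×C → Q. We write 𝒜(h) for the state reached on h.

- A strategy has *finite memory* if its value at h depends only on 𝒜(h), for some automaton 𝒜.
- A set R ⊆ C^ω is *ω-regular* if, for some 𝒜, whether x ∈ R depends only on the set of states that 𝒜 visits infinitely often on x.

We give C^ω the product of the discrete topologies.

The *residual* of W at h is W_h = {y : hy ∈ W}. Write h ≤ h′ if W_h ⊆ W_{h′}. A history h is *winning* if Player 1 has a winning strategy for W_h.

Suppose that the empty history ε is winning. As in [1], let Γ be the set of histories along which Player 1 has used only non-losing actions. That is, ε ∈ Γ, and h(a,b) ∈ Γ if and only if h ∈ Γ and h(a,b′) is winning for every b′ ∈ B.

A quasi-order is a *well-quasi-order* (wqo) if every infinite sequence (h_i) has i < j with h_i ≤ h_j.

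### Previous results

**Theorem (Bouyer, Le Roux, Thomasset [1]).** *Let A and B be finite, let W ∈ Δ⁰₂, and let ≤ be a wqo on Γ. If Player 1 has a winning strategy, then she has a finite-memory one.*

To my knowledge, this is the strongest known criterion in terms of residuals and topological complexity. It fails if Δ⁰₂ is replaced by Σ⁰₂ or Π⁰₂ [1].

Outside Δ⁰₂, finite memory suffices for ω-regular objectives (Büchi and Landweber [2]). It also suffices for conjunctions of a parity objective with one or several energy objectives on finite arenas [3, 4]. Neither result follows from [1].

There are general criteria of other kinds, which we neither use nor claim to subsume. Le Roux, Pauly and Randour [5] treat Boolean combinations of "regularly-predictable" conditions with regular ones; energy conditions are not regularly-predictable. Casares and Ohlmann [6] obtain locally finite memory from well-quasi-ordered monotone universal graphs. In [7] they characterise the Boolean combinations of Σ⁰₂ sets that have a given memory bound over all arenas.

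Two problems are left for future work in [1]. The first is to find one theorem containing both the theorem above and the finite-memory result for Büchi games on finite graphs. The second is to treat infinite action sets.

### The new result

Write ⊑ for the prefix relation and ⊏ for the proper prefix relation. A *comb* is an infinite sequence of histories h_i = g_i c_i with c_i ∈ C and g_0 ⊑ g_1 ⊑ ⋯. Equalities between the g_i are allowed.

**Theorem 1.** *Let A and B be arbitrary nonempty sets, and suppose that Player 1 has a winning strategy for W. Assume:*

- **(H1)** *Both W and its complement are countable unions of sets F ∩ R, with F closed and R ω-regular.*
- **(H2)** *Every comb (h_i) in Γ has i < j with h_i ≤ h_j.*

*Then Player 1 has a finite-memory winning strategy.*

For finite A and B, (H2) is equivalent to:

- **(H2′)** *For each play all of whose prefixes lie in Γ, the prefixes of that play are well-quasi-ordered by ≤.*

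Indeed, a sequence of prefixes of a play either repeats a term or has a comb as a subsequence, so (H2) implies (H2′). Conversely, given a comb, pass to a subsequence on which c_i is constant. Either two of the g_i coincide or (H2′) applies to them. In both cases g_i ≤ g_j, and hence h_i ≤ h_j, for some i < j.

Theorem 1 strictly extends the theorem of [1] in three ways.

1. **Topology.** The class Δ⁰₂ is the case of (H1) in which every R is C^ω. The sets satisfying (H1) form a Boolean algebra that also contains all ω-regular sets. So Theorem 1 contains the sufficiency of finite memory in [2, 3, 4] as well (Corollary 10). This settles the first problem.
2. **Order.** Histories on different plays may form infinite antichains (Section 5). The order hypothesis concerns only W itself, and nothing is assumed about the residuals of the sets F.
3. **Actions.** The sets A and B may have any cardinality. This settles the second problem.

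Section 5 also shows that natural further weakenings of (H1) and (H2) fail. The proof is non-constructive and gives no bound on the memory.

### Method

A finite machine can play safely by replacing the true history with one that has a smaller residual, but it may then lose in the limit. We arrange that every such losing play enters the set of histories from which finite memory already suffices. This set need not be regular, so the machine may be unable to recognise it. The main new step, Lemma 5, shows that a regular subset of it still catches every losing play.

Three ingredients adapt known ideas. Lemma 2 is the usual folding of a tree by a wqo and Kőnig's lemma, as in [1] and in the self-covering trees of [4]. Lemma 4 is a Baire category argument. Minimising a set of states and then cycling through it, as in Section 4, goes back to McNaughton [8] and Zielonka [9]. Apart from basic facts about automata, the proof uses only Kőnig's lemma and Ramsey's theorem.

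## 2. Three tools

In Sections 2–4 we assume the hypotheses of Theorem 1.

All states of an automaton are taken to be reachable. An automaton ℬ *refines* 𝒜 if ℬ(h) determines 𝒜(h). An automaton 𝒜 *recognises* L ⊆ C\* if 𝒜(h) determines whether h ∈ L, and then L is *regular*.

Finitely many automata distinguish only finitely many classes of letters, so the usual closure properties hold even when C is infinite. Finite languages are regular. Regular languages are closed under Boolean operations, concatenation, and the quotients u⁻¹L = {w : uw ∈ L}.

A map π on a regular language is *finite-state* if π(u) is determined by 𝒜(u) for some automaton 𝒜. Such a map has finite range and regular fibres.

Write h ≤_𝒜 h′ if h ≤ h′ and 𝒜(h) = 𝒜(h′). We use two facts throughout.

**(1)** If h ≤_𝒜 h′, then hu ≤_𝒜 h′u for all u. If moreover h′ ∈ Γ and hu ∈ Γ, then h′u ∈ Γ.

The second assertion follows by induction on u, since any history above a winning history is winning.

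**(2)** Every comb in Γ has an infinite subsequence that is non-decreasing for ≤_𝒜.

To see this, first make 𝒜(h_i) constant. Then apply Ramsey's theorem and (H2), noting that subsequences of combs are combs.

**Lemma 2 (shortening).** *Let L be regular, let k₁, k₂ be histories with k₁L ∪ k₂L ⊆ Γ, and let 𝒜 be an automaton. There is a finite-state map π: L → L such that k_iπ(u) ≤_𝒜 k_i u for all u ∈ L and i = 1, 2.*

We often take k₁ = k₂, and usually k₁ = k₂ = ε.

*Proof.* Assume L ≠ ∅, and let P be the set of prefixes of words of L. Then k_iP ⊆ Γ. Let 𝒟 recognise L; it also recognises P. For u, v ∈ P, put u ≼ v if 𝒟(u) = 𝒟(v) and k_i u ≤_𝒜 k_i v for i = 1, 2. By two applications of (2), every comb (u_i) in P has i < j with u_i ≼ u_j.

In particular, the one-letter extensions in P of any u ∈ P are well-quasi-ordered by ≼. Select finitely many of them so that each of the others lies above a selected one. The words reachable from ε by selected extensions form a finitely branching tree. Let Q consist of the words of this tree that have no two prefixes v ⊏ v′ with v ≼ v′. By Kőnig's lemma, Q is finite.

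For q ∈ Q and qc ∈ P, there is δ(q,c) ∈ Q with δ(q,c) ≼ qc. Indeed, take a selected qc′ ≼ qc. Either qc′ ∈ Q, or some prefix v of q satisfies v ≼ qc′, and then v ∈ Q. Define δ(q,c) arbitrarily when qc ∉ P.

Let π(u) be the state reached on u by the automaton (Q, ε, δ). We show by induction that π(u) ≼ u for u ∈ P. If uc ∈ P, then π(u)c ∈ P because the two words have the same 𝒟-state. Hence π(uc) ≼ π(u)c ≼ uc. Finally, π maps L into L because it preserves 𝒟-states. ∎

**Lemma 3.** *Let D be a nonempty set of histories, let E ⊆ Γ be a set of one-letter extensions of members of D, and let 𝒜 be an automaton. There are g ∈ D and a finite E₀ ⊆ E such that every e ∈ E with g ⊏ e satisfies e₀ ≤_𝒜 e for some e₀ ∈ E₀.*

*Proof.* Suppose not, and take any g_{−1} ∈ D. Successively choose e_i = g_i c_i ∈ E with g_{i−1} ⊏ e_i such that e_i is not ≤_𝒜-above any earlier e_j. Each g_i lies in D, and (e_i) is a comb contradicting (2). ∎

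By (H1), C^ω is covered by sets F_n ∩ R_n (n ∈ ℕ), each contained in W or disjoint from W. List each pair (F_n, R_n) infinitely often.

A *tower* is a sequence of automata 𝒜_n, with state sets Q_n, such that:

- 𝒜_{n+1} refines 𝒜_n;
- whether x ∈ R_n is determined by the set Inf_n(x) of states that 𝒜_n visits infinitely often on x.

Taking products gives a tower in which 𝒜_0 refines any prescribed automaton. Given a tower, let p: Q_{n+1} → Q_n be the induced projection, and write ≤_n for ≤_{𝒜_n}. For h ⊑ g, put

Vis_n(h,g) = {𝒜_n(g′) : h ⊑ g′ ⊑ g}.

A *cell* is a triple (h,n,S) with h a history and S ⊆ Q_n. Let ⟨h,n,S⟩ be the set of plays x extending h such that Inf_n(x) = S and Vis_n(h,g) ⊆ S whenever h ⊑ g ⊏ x. A *successor* of (h,n,S) is a cell (h′,n+1,S′) with

h ⊏ h′, Vis_n(h,h′) = S and p(S′) = S.

**Lemma 4 (category lemma).** *Fix a tower. Let 𝔉 be a nonempty family of cells in which every member has a successor in 𝔉. Then for some (h,n,S) ∈ 𝔉, the set*

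K = {x ∈ ⟨h,n,S⟩ : (g,n,S) ∈ 𝔉 for infinitely many prefixes g of x}

*is contained in W or disjoint from W.*

*Proof.* Suppose not. Starting from any member of 𝔉, at level n₀ say, we construct (h_n,n,S_n) ∈ 𝔉 for all n ≥ n₀. Given (h_n,n,S_n), choose g_n ⊒ h_n as follows.

- If the plays x with Inf_n(x) = S_n lie outside R_n, put g_n = h_n.
- Otherwise, the set K of this cell is contained in R_n. It meets both W and its complement, so it contains some x ∉ F_n. As F_n is closed, x has a prefix g_n ⊒ h_n with (g_n,n,S_n) ∈ 𝔉 such that no play extending g_n lies in F_n.

Let (h_{n+1},n+1,S_{n+1}) ∈ 𝔉 be a successor of (g_n,n,S_n).

Let x be the limit of the h_n. For m ≥ n we have Vis_m(h_m,h_{m+1}) = S_m, and S_m projects onto S_n. Hence Inf_n(x) = S_n. By the choice of g_n, we get x ∉ F_n ∩ R_n for every n ≥ n₀. This is impossible, since these sets cover C^ω. ∎

## 3. The detection lemma

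A *tree with root r* is a set T of extensions of r that contains r, and contains g whenever r ⊑ g ⊑ g′ ∈ T. Let [T] be the set of plays with infinitely many prefixes in T.

**Lemma 5 (detection).** *Let T ⊆ Γ be a tree recognised by an automaton 𝒯, and let U ⊆ T be upward closed for ≤_𝒯. Suppose that every play in [T] ∖ W has all but finitely many of its prefixes in U. Then there is a regular U₀ ⊆ U such that every play in [T] ∖ W has a prefix in U₀.*

*Proof.* Let r be the root. By Lemma 2 there is a finite-state map ρ: T → T with ρ(h) ≤_𝒯 h. Fix a tower such that 𝒜_0 refines 𝒯 and 𝒜_0(h) determines ρ(h) for h ∈ T.

A *test* is a regular subset of U. Finite unions of tests are tests. For h ∈ T, say that y ∈ C^ω *escapes the test L from h* if

- hy ∈ [T] ∖ W, and
- there is no factorisation y = vwy′ with ρ(hv)w ∈ L.

Here v and w are finite and may be empty. The following facts are immediate from the definitions.

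**(3)** If vy escapes L from h, then y escapes every test L′ ⊆ L from hv.

**(4)** Let h′ ≤_n h, with both in T. If y escapes L from h, then y escapes L from h′. If also hy ∈ ⟨h,n,S⟩, then h′y ∈ ⟨h′,n,S⟩.

For a test L, put

L⁺ = {gw : g ∈ T, ρ(g)w ∈ L} = ⋃_{t ∈ ρ(T)} ρ⁻¹(t)·(t⁻¹L).

This language is regular. It is contained in U, because ρ(g)w ≤_𝒯 gw. If nothing escapes L from r, then U₀ = L⁺ proves the lemma. So assume, for a contradiction, that every test is escaped from r.

Call a cell (h,n,S) *evasive* if h ∈ T and, for every test L, some y with hy ∈ ⟨h,n,S⟩ escapes L from h. If h ∈ T and the cell is not evasive, call a test that shows this a *refuter* of the cell.

**Step 1. Evasive cells exist, and each has an evasive successor.**

We first prove a claim. Let h ∈ T, let V be regular with hV ⊆ T, and let 𝒮 be a family of subsets of Q_m. Suppose that for every test L there are v ∈ V, S′ ∈ 𝒮 and y′ such that y′ escapes L from hv and hvy′ ∈ ⟨hv,m,S′⟩. We claim that some cell (hv,m,S′) with v ∈ V and S′ ∈ 𝒮 is evasive.

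Lemma 2 gives π: V → V with finite range and hπ(v) ≤_m hv. If the claim fails, let L be the union of refuters of the finitely many cells (hv,m,S′) with v ∈ π(V) and S′ ∈ 𝒮. Take v, S′ and y′ for this L. By (4) we may replace v with π(v). This contradicts the choice of L and proves the claim.

For existence, apply the claim with h = r, m = 0, V = r⁻¹T, and 𝒮 the family of all subsets of Q_0. For a successor of an evasive cell (h,n,S), apply it with m = n+1 and

V = {v ≠ ε : hv ∈ T, Vis_n(h,hv) = S}, 𝒮 = {S′ : p(S′) = S}.

To check the hypothesis of the claim, take y escaping L from h, with hy ∈ ⟨h,n,S⟩ in the second case. Put S′ = Inf_m(hy), split y = vy′ with v long enough, and use (3).

Lemma 4, applied to the evasive cells, now gives an evasive cell (h,n,S) whose set K is contained in W or disjoint from W. We rule out both cases.

**Step 2. K is not contained in W.**

Suppose K ⊆ W. Put

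D = {g ⊒ h : Vis_n(h,g) ⊆ S and (g,n,S) is evasive},

E = {gc ∈ T : g ∈ D, c ∈ C, and (gc,n,S) is not evasive}.

Then h ∈ D. Take g and E₀ from Lemma 3, for the automaton 𝒜_n. Let L be the union of refuters of the cells (e₀,n,S) with e₀ ∈ E₀.

Since g ∈ D, some y escapes L from g with gy ∈ ⟨g,n,S⟩ ⊆ ⟨h,n,S⟩. As gy ∉ W, we have gy ∉ K. So there is a shortest e with g ⊑ e ⊏ gy such that (e,n,S) is not evasive. Then e ∈ E and g ⊏ e, so e₀ ≤_n e for some e₀ ∈ E₀.

Write gy = ey′. By (3) and (4), y′ escapes L from e₀, and e₀y′ ∈ ⟨e₀,n,S⟩. This contradicts the choice of L.

**Step 3. K meets W.**

Put t = ρ(h). Call a finite word u *persistent* if hu ∈ T, Vis_n(h,hu) ⊆ S, and for every test L there is y such that

- (a) y escapes L from hu, and huy ∈ ⟨hu,n,S⟩;
- (b) tuw ∉ L for every finite prefix w of y.

The empty word is persistent, since (h,n,S) is evasive and (a) implies (b) when u = ε. If u is persistent, then (hu,n,S) is evasive. Moreover tu ∉ U, since otherwise (b) fails for the test {tu}.

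Let u be persistent, and put

V = {v ≠ ε : huv ∈ T, Vis_n(hu,huv) = S}.

We show that uv is persistent for some v ∈ V. Both huV and tuV lie in T, since 𝒯(t) = 𝒯(h). Lemma 2 gives a finite-state map π: V → V with

huπ(v) ≤_n huv and tuπ(v) ≤_n tuv.

Suppose that for each v ∈ π(V), some test L_v shows that uv is not persistent. Put

L = ⋃_{v ∈ π(V)} ( L_v ∪ {tuv′w : v′ ∈ π⁻¹(v), tuvw ∈ L_v} ).

This language is regular. It lies in U, because tuvw ≤_𝒯 tuv′w when π(v′) = v. So it is a test.

Take y satisfying (a) and (b) for u and L. By (a), we can write y = v′y′ with v′ ∈ V. Put v = π(v′). By (3) and (4), y′ satisfies (a) for uv and L_v. It must therefore violate (b) for uv and L_v, so tuvw ∈ L_v for some prefix w of y′. But then tuv′w ∈ L, contradicting (b) for y.

Iterating, we obtain z = v₁v₂⋯ such that every v₁⋯v_i is persistent and hz ∈ ⟨h,n,S⟩. Thus hz ∈ K. The play tz lies in [T] and has infinitely many prefixes outside U, so tz ∈ W by hypothesis. Since t ≤ h, also hz ∈ W.

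Steps 2 and 3 together contradict the choice of (h,n,S). ∎

## 4. Proof of Theorem 1

### Plans and exit games

A *plan from h* is a tree with root h in which each node g either is a leaf or has exactly the children g(a,b), b ∈ B, for a single a ∈ A. Thus a plan is a strategy that may stop.

A plan is a regular language exactly when a finite-memory machine that may stop can carry it out from h. Indeed, the state of a recognising automaton determines whether to stop and which action to play. Conversely, the histories consistent with such a machine form a regular language.

A plan T is *sound* if T ⊆ Γ and [T] ⊆ W. If T is a sound plan from h and h ≤ h′ ∈ Γ, its *copy at h′* is {h′u : hu ∈ T}. By (1), the copy is sound. It is regular if T is.

**Lemma 6 (grafting).** *Let T be a regular sound plan and ℬ an automaton. For each leaf e of T, let T_e be a regular sound plan from e. One can choose leaves π(e) ≤_ℬ e so that attaching the copy of T_{π(e)} at each leaf e gives a regular sound plan.*

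*Proof.* The leaves form a regular subset of Γ. Take π from Lemma 2. The new plan is the union of T and finitely many regular languages π⁻¹(f)·(f⁻¹T_f). Each of its infinite branches is a branch of T or of one attached copy. ∎

An *exit game* is a triple 𝒢 = (ℬ,Z,X), where:

- ℬ is an automaton;
- the *zone* Z is a language recognised by ℬ;
- X ⊆ Γ is upward closed in Γ for ≤_ℬ.

A plan *wins* 𝒢 if it is sound, its non-leaves lie in Z, and its leaves lie in X ∖ Z. Let Win(𝒢) be the set of roots of winning plans, and let Fin(𝒢) be the set of roots of regular winning plans. Put

Gap(𝒢) = Win(𝒢) ∖ Fin(𝒢).

Replacing ℬ with a refinement changes none of these sets.

A plan that wins 𝒢 from h still wins when copied at any h′ ∈ Γ with h ≤_ℬ h′. So Win(𝒢) and Fin(𝒢) are upward closed in Γ for ≤_ℬ. Every node of a winning plan lies in Win(𝒢), and every node of a regular winning plan lies in Fin(𝒢). Outside Z both sets coincide with X, so Gap(𝒢) ⊆ Z. Lemma 6 gives:

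**(5)** If a regular sound plan has its non-leaves in Z and its leaves in Fin(𝒢), then its root lies in Fin(𝒢).

### Critical cells

Suppose, for a contradiction, that Player 1 has no finite-memory winning strategy. Fix a tower.

Call a cell (h,n,S) *hard* if h ∈ Gap(𝒢) for some exit game 𝒢 whose zone Z satisfies 𝒜_n(Z) ⊆ S. Such a 𝒢 is a *witness* for the cell. Call the cell *critical* if it is hard and there is no hard cell (g,n,S′) with

h ⊑ g, Vis_n(h,g) ⊆ S and S′ ⊊ S.

Minimising |S′| gives the first of the following facts. The second follows from the definition.

**(6)** If (h,n,S) is hard, there is a critical cell (g,n,S′) with h ⊑ g, Vis_n(h,g) ⊆ S and S′ ⊆ S.

**(7)** If (h,n,S) is critical, h ⊑ g, Vis_n(h,g) ⊆ S and (g,n,S) is hard, then (g,n,S) is critical.

In the exit game with Z = C\* and X = ∅, the winning plans from ε are exactly the trees of winning strategies. So (ε,0,Q_0) is hard, and critical cells exist by (6).

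For the next three lemmas, let (h,n,S) be any critical cell. Let 𝒢 = (ℬ,Z,X) be a witness for it, with ℬ refining 𝒜_n. Call g ⊒ h *accessible* if every g′ with h ⊑ g′ ⊏ g lies in Z. For q ∈ S and a set Y ⊆ Γ that is upward closed in Γ for ≤_ℬ, put

Z_q = {g ∈ Z : 𝒜_n(g) ≠ q} and 𝒢[q,Y] = (ℬ,Z_q,Y).

**(8)** Let g be accessible. If some plan from g wins 𝒢 and all its nodes outside Z_q lie in Y, then g ∈ Fin(𝒢[q,Y]).

Indeed, stopping that plan at the first history outside Z_q shows that g ∈ Win(𝒢[q,Y]). If g were in Gap(𝒢[q,Y]), then g ∈ Z, so Vis_n(h,g) ⊆ S. The cell (g,n,S∖{q}) would be hard, contrary to criticality.

**Lemma 7.** *There is a play in W ∩ ⟨h,n,S⟩ all of whose prefixes extending h lie in Gap(𝒢).*

*Proof.* Let P be a plan from h that wins 𝒢. Let P′ be the set of g ∈ P such that all nodes from h to g, inclusive, lie in Gap(𝒢). Then h ∈ P′ ⊆ Z. Every g ∈ P′ has a child in P′. Otherwise (5), applied to the first step of P from g, would give g ∈ Fin(𝒢).

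We claim that for all g ∈ P′ and q ∈ S, some g′ ⊒ g in P′ has 𝒜_n(g′) = q. Suppose not. From g, follow P until the play leaves Gap(𝒢), if it ever does. At that point the history is in Fin(𝒢), and we continue with a regular winning plan.

The resulting plan wins 𝒢. Each of its nodes is either an extension of g in P′, and hence in Z_q, or a member of Fin(𝒢). By (8), g ∈ Fin(𝒢[q,Fin(𝒢)]). By (5), g ∈ Fin(𝒢), a contradiction.

So P′ has an infinite branch that visits every state of S infinitely often. This branch lies in ⟨h,n,S⟩ and in [P] ⊆ W. ∎

**Lemma 8.** *The cell (h,n,S) has a critical successor.*

*Proof.* By Lemma 7 there is g ∈ Gap(𝒢) with h ⊏ g and Vis_n(h,g) = S. The game 𝒢 witnesses that (g,n+1,p⁻¹(S)) is hard. By (6) there is a critical cell (h′,n+1,S′) with g ⊑ h′, Vis_n(g,h′) ⊆ S and p(S′) ⊆ S. In particular, Vis_n(h,h′) = S.

Any witness for (h′,n+1,S′) also witnesses that (h′,n,p(S′)) is hard. Since (h,n,S) is critical, p(S′) = S. ∎

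**Lemma 9.** *There is a regular plan T ⊆ Win(𝒢) from h, with its non-leaves in Z and its leaves outside Z, such that [T] ∖ W ⊆ ⟨h,n,S⟩.*

*Proof.* A *tour from g* is a regular sound plan from g, contained in Win(𝒢), such that:

- g is not a leaf;
- all non-leaves lie in Z;
- every leaf e ∈ Z satisfies Vis_n(g,e) = S.

*Every accessible g ∈ Win(𝒢) ∩ Z has a tour.* Start with the first step of a winning plan from g. Then treat each q ∈ S in turn, as follows.

Every current leaf e is accessible and lies in Win(𝒢). By (8), some regular plan from e wins 𝒢[q,Win(𝒢)]. Any plan winning this game lies in Win(𝒢), because attaching winning plans for 𝒢 at its leaves gives a winning plan for 𝒢. Graft these regular plans onto the current plan by Lemma 6. Afterwards every leaf is outside Z or has 𝒜_n-state q.

When all q have been treated, consider a leaf e ∈ Z. The whole path from g to e lies in Z, so its endpoint after the stage for q had state q. Hence Vis_n(g,e) = S, and we have a tour.

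*Finitely many tours suffice.* For each accessible g ∈ Win(𝒢) ∩ Z, fix a tour T_g. By Lemma 2, fix a finite-state map π_g from its leaves to its leaves with π_g(e) ≤_ℬ e. Call the values of π_g that lie in Z the *heirs* of g. There are finitely many. They are accessible proper extensions of g and lie in Win(𝒢) ∩ Z.

Consider the sequences h = g_0, g_1, …, g_k in which each term is an heir of the previous one and no i < j satisfy g_i ≤_ℬ g_j. By (2) and Kőnig's lemma, there are finitely many such sequences. Let M be the finite set of their terms.

For m ∈ M and an heir f of m, there is μ(m,f) ∈ M with μ(m,f) ≤_ℬ f. To see this, append f to one of these sequences that ends in m. Either the result is again such a sequence, so that f ∈ M, or an earlier term is ≤_ℬ-below f.

*The machine.* It works in phases, each indexed by some m ∈ M. The first phase has index h. If u has been played since the current phase began, the machine acts as T_m does at mu. When mu is a leaf of T_m, it stops if mu ∉ Z. Otherwise it begins a new phase with index μ(m,π_m(mu)). Since M is finite, each T_m is regular and each π_m is finite-state, this defines a regular plan T from h.

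By induction and (1), a phase with index m begins at an actual history g ∈ Γ with m ≤_ℬ g. During that phase, gu ∈ Γ and mu ≤_ℬ gu. Therefore T ⊆ Win(𝒢), and the machine stops exactly on leaving Z.

An infinite play with a last phase has the form gy, where my ∈ [T_m] ⊆ W and m ≤ g. So it lies in W. In a play with infinitely many phases, every phase visits exactly the states in S, because ℬ refines 𝒜_n. So such a play lies in ⟨h,n,S⟩. ∎

### End of the proof

By Lemma 8, Lemma 4 applies to the family of critical cells. It gives a critical cell (h,n,S) whose set K is contained in W or disjoint from W. Let 𝒢 = (ℬ,Z,X) be a witness, with ℬ refining 𝒜_n.

By (7), K contains every play of ⟨h,n,S⟩ that has infinitely many prefixes in Gap(𝒢). By Lemma 7, one such play lies in W. Hence K ⊆ W.

Take T from Lemma 9, and let 𝒯 be an automaton that recognises T and refines ℬ. The set U = T ∩ Fin(𝒢) is upward closed for ≤_𝒯.

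Let x ∈ [T] ∖ W. Then x ∈ ⟨h,n,S⟩ ∖ K, so only finitely many prefixes of x lie in Gap(𝒢). Since T ⊆ Win(𝒢), all but finitely many prefixes of x lie in U. Lemma 5 therefore gives a regular U₀ ⊆ U that contains a prefix of every play in [T] ∖ W.

Stop T at its first visit to U₀. The result is a regular sound plan from h with its non-leaves in Z. Its leaves lie in U₀ or in Win(𝒢) ∖ Z, and hence in Fin(𝒢). By (5), h ∈ Fin(𝒢). This contradicts h ∈ Gap(𝒢) and proves Theorem 1. ∎

## 5. Consequences and limits

### Finite arenas

A *finite arena* is an automaton over C whose transitions carry colours from a set Σ. This includes finite turn-based arenas. Each play produces a sequence of colours, and Player 1 wins if this sequence lies in the objective O ⊆ Σ^ω.

**Corollary 10.** *Let O be built by finite unions and intersections from ω-regular objectives and from Δ⁰₂ objectives whose residuals are well-quasi-ordered by inclusion. On every finite arena, if Player 1 has a winning strategy for O, then she has a finite-memory one.*

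*Proof.* Let W be the preimage of O under the colouring map. This map is continuous, and preimages of ω-regular sets under it are ω-regular. Condition (H1) is preserved by finite unions and intersections. So W satisfies (H1).

Given a sequence of histories, pass to a subsequence on which the arena state is constant and the residuals of each of the finitely many constituent objectives are non-decreasing. The residuals of W are then non-decreasing, so (H2) holds. ∎

An energy objective with integer weights and a given initial credit is closed, and its residuals are well-ordered. So the corollary covers all positive Boolean combinations of energy and ω-regular objectives, including Büchi games and multi-energy parity games.

### (H2) is strictly weaker than a wqo on Γ

Let A = {0,1}, let B be a singleton, and put

W = {0^ω} ∪ {0^e 1 (0^ℓ 1)^ω : ℓ ≤ e}.

This set is closed, and Γ is its set of finite prefixes. The residuals increase along 0^ω, and every other play of W has finitely many residuals. So (H2′) holds. However, the residuals {(0^ℓ 1)^ω}, ℓ ∈ ℕ, form an infinite antichain.

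### Neither half of (H1) can be dropped

This follows from the two one-player examples of [1]. The plays that share a suffix with a fixed word that is not ultimately periodic form a countable union of closed sets. The plays that contain every finite word as a factor form the complement of such a union. Each of these sets is nonempty and has a single residual. Neither contains an ultimately periodic play, so finite memory does not suffice.

### Two weakenings of (H2) that fail

For closed W and finite action sets, the two arguments in [1] need less than a wqo. One needs only finitely many histories of Γ such that every history of Γ lies above one of them. The other needs only an increasing pair on each play. Part (i) below shows that even together these conditions fail just above the closed sets. Part (ii) shows why combs are used when B is infinite.

**Proposition 11.** *In each of the following cases there is a game in which W is the union of an open set and a closed set, and Player 1 has a winning strategy but no finite-memory one.*

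- *(i) A = B = {0,1}, W ⊆ W_h for every h, and every play has an infinite ≤-non-decreasing subsequence of prefixes.*
- *(ii) A = {0,1}, B = ℕ, and ≤ is a wqo on the prefixes of each play and on the one-letter extensions of each history.*

*Proof.* The *drop* of a sequence of natural numbers ℓ_0, ℓ_1, … is the least d ≥ 1 with ℓ_d ≤ ℓ_{d−1}, if there is one.

(i) Parse Player 2's actions into blocks 0^{ℓ_0}1 0^{ℓ_1}1 ⋯. Player 1 loses exactly when all of the following hold:

- there are infinitely many blocks, and (ℓ_i) has a drop d;
- ℓ_i = ℓ_d for all i ≥ d;
- her own actions after the end of block d contain no factor 1 0^k 1 with k ≥ (ℓ_d+1)².

The occurrence of a drop is an open condition. Once a drop has occurred, any failure of these conditions is visible in finite time. So W is the union of a closed set and an open set. Player 1 wins by playing 1 0 1 0² 1 0³ ⋯.

Consider a strategy with m memory states, and let Player 2 play (0^m 1)^ω. The pair consisting of the memory state and the time modulo m+1 evolves deterministically and determines Player 1's action. It takes at most m(m+1) values. So if she plays (m+1)² consecutive zeros, she plays 0 forever. Hence she loses.

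Deleting the first letter of a losing play leaves a losing play. Indeed, the drop stays at the same block or moves to the next one, and its value is unchanged. Thus W ⊆ W_h for all h.

Now let h and h′ be histories without a drop that end with complete blocks of values e < e′. If h′y is losing, then so is hy, since again the drop has the same value and occurs at the same block of y or at the next one. So h ≤ h′. There are three kinds of play.

- If a play has infinitely many blocks and no drop, its prefixes at the ends of blocks are non-decreasing.
- If it has finitely many blocks and no drop, its sufficiently long prefixes are non-decreasing. Their unfinished block is too long to be a drop, and the same comparison applies once a continuation completes it.
- If it has a drop, it has only finitely many residuals, because the remaining condition is ω-regular once ℓ_d is fixed.

(ii) Use the same losing condition, with Player 2 playing the number ℓ_i in round i. The topological form of W and the winning strategy are as before. A strategy with m states loses against m, m, m, ….

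Before the drop, the residual at a nonempty history depends only on the last number played, and it is non-decreasing in that number. The extensions of any fixed history containing a drop have only finitely many residuals. Also, a history without a drop has only finitely many one-letter extensions with a drop.

So along any play, and among the one-letter extensions of any history, the residuals lie in the union of a finite set and a non-decreasing sequence. Such a set is well-quasi-ordered. ∎
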